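\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}

\begin{document}
\title{A short proof of the Fang--Tait--Zhai theorem on Tur\'an numbers and of its spectral application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $\HH$ be a finite graph family whose smallest chromatic number is $r+1\ge3$.
Fang, Tait and Zhai characterized the families with
$\ex(n,\HH)<e(T_{n,r})+\lfloor\frac{n}{2r}\rfloor$, and proved that for these families
every large $\HH$-free graph of maximum spectral radius has the maximum number of edges.

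We give short proofs of both results. No stability theorem is used, and the only
extremal result quoted is the Erd\H{o}s--Stone theorem. The spectral result follows from
an identity expressing $n\rho(G)-2e(G)$ as a sum of squares. This sum is less than $2$ in
a spectral extremal graph, which also yields the formula
$\ex(n,\HH)=\lfloor\frac n2\spex(n,\HH)\rfloor$.

\section{Introduction}

Let $\HH$ be a finite family of graphs. A graph is \emph{$\HH$-free} if none of its
subgraphs is isomorphic to a member of $\HH$. We write $\ex(n,\HH)$ for the largest number
of edges in an $\HH$-free graph of order $n$, and $\EX(n,\HH)$ for the set of graphs
attaining it. Put $\chi(\HH)=\min_{H\in\HH}\chi(H)$ and $\phi(\HH)=\max_{H\in\HH}|V(H)|$.
If $\chi(\HH)=r+1$, then the $r$-partite Tur\'an graph $T_{n,r}$ is $\HH$-free, so
$\ex(n,\HH)\ge e(T_{n,r})$.

The excess over $e(T_{n,r})$ is governed by a family introduced by Simonovits \cite{S74};
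we use the form found in \cite{FTZ,Liu}. Here $+$ is the join and $\cup$ the disjoint
union, while $E_k$, $S_k$ and $M_k$ ($k$ even) are the edgeless graph, the star and the
perfect matching on $k$ vertices.

\begin{definition}\label{def}
Suppose that $\chi(\HH)=r+1\ge3$ and $\phi(\HH)=\phi$. The decomposition family
$\mathcal M(\HH)$ consists of the graphs $M$ that are minimal subject to
$(M\cup E_\phi)+T_{(r-1)\phi,r-1}$ containing a member of $\HH$.
\end{definition}

The main theorem of Fang, Tait and Zhai is the following characterization.

\begin{thm}[\cite{FTZ}]\label{thm1}
Suppose that $\HH$ is finite, $\chi(\HH)=r+1\ge3$ and $\phi(\HH)=\phi$. If $n$ is large
enough, then each of the following conditions implies the other two:\\
(i) $\ex(n,\HH)<e(T_{n,r})+\lfloor\frac n{2r}\rfloor$;\\
(ii) $\mathcal M(\HH)$ contains a matching $M_{2\nu}$ with $\nu\le\lfloor\frac\phi2\rfloor$
and a star $S_{\Delta+1}$ with $\Delta\le\phi$;\\
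(iii) each member of $\EX(n,\HH)$ differs from a copy of $T_{n,r}$ in $O(1)$ edges.
\end{thm}

Let $\rho(G)$ be the largest eigenvalue of the adjacency matrix $A(G)$. Define
$\spex(n,\HH)$ and $\SPEX(n,\HH)$ by maximizing $\rho(G)$ in place of $e(G)$. Settling a
conjecture of Cioab\u{a}, Desai and Tait \cite{CDT}, Wang, Kang and Xue \cite{WKX} showed
that $\SPEX(n,H)\subseteq\EX(n,H)$ for large $n$ whenever $\ex(n,H)=e(T_{n,r})+O(1)$. The
inclusion in the next theorem is the extension obtained in \cite{FTZ}. The formula is a
by-product of our proof.

\begin{thm}\label{thm2}
Suppose that $\HH$ is finite and $\chi(\HH)=r+1\ge3$. If $n$ is large enough and
$\ex(n,\HH)<e(T_{n,r})+\lfloor\frac n{2r}\rfloor$, then
\[
\SPEX(n,\HH)\subseteq\EX(n,\HH)\qquad\text{and}\qquad
\ex(n,\HH)=\Big\lfloor\frac n2\,\spex(n,\HH)\Big\rfloor .
\]
\end{thm}

The proofs in \cite{FTZ} use the Erd\H{o}s--Simonovits stability theorem \cite{S68}, its
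spectral version \cite{N09}, the Chv\'atal--Hanson theorem \cite{CH}, and an estimate from
\cite{WKX} for unbalanced complete multipartite graphs. They end by comparing the spectral
radii of four graphs to within $O(n^{-2})$. Two later generalizations also imply the
inclusion. Byrne \cite{B} allows a larger linear excess when $r\ge3$, again using
stability and expansions of spectral radii. Fang, Goryainov, Krotov, Lin and Zhai
\cite{FGKLZ} treat matching-good decomposition families, starting from a structure theorem
of Zhang \cite{Z}.

Our proof of Theorem \ref{thm2} rests on an elementary identity. If $G$ has a positive
eigenvector $\mathbf x$ for $\rho(G)$, then summing $\rho(G)=\sum_{v\in N(u)}x_v/x_u$ over
all $n$ vertices $u$ gives
\begin{equation}\label{id}
n\rho(G)-2e(G)=\sum_{uv\in E(G)}\Big(\frac{x_u}{x_v}+\frac{x_v}{x_u}-2\Big)
=\sum_{uv\in E(G)}\frac{(x_u-x_v)^2}{x_ux_v}.
\end{equation}
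In a spectral extremal graph, almost all terms on the right turn out to be at most about
$\rho(G)^{-2}$, so the sum is less than $2$. A graph with one more edge would then have
average degree greater than $\rho(G)$. Thus we never expand the spectral radius of another
graph, and we need neither balance the parts of $G$ nor count the edges missing between
them. Stability is replaced by one double count (Lemma \ref{str}), which serves both
theorems.

Several ingredients have earlier sources. Classifying vertices by their neighbors in a
large complete multipartite subgraph is a method of Erd\H{o}s and Simonovits (see
\cite{S68}). For one forbidden graph, an $O(1)$ bound as in Lemma \ref{str}(a) also follows
from a theorem of Allen \cite{A}. The operation in Lemma \ref{str}(b) is a form of Zykov
symmetrization used in \cite{B,FTZ,WKX}, and the estimate $x_u/x_v=1+O(1/n)$ appears in
\cite{FTZ,WKX}. What we add is to keep the exact constant in that estimate and insert it
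into \eqref{id}. Lemma \ref{del} is a variant of lemmas of Nikiforov \cite{N08}; for
reductions of spectral problems to large minimum degree, see also \cite{KLM,Z}. Finally,
the special case $e(T_{n,r})=\lfloor\frac n2\rho(T_{n,r})\rfloor$ of the formula is known
(see, e.g., \cite{ZL}). None of these results is assumed below.

Sections \ref{sec2} and \ref{sec3} prove the two theorems, and Section \ref{sec4} poses a
problem. Throughout, $p=1-\frac1r$, the order $n$ is large in terms of $\HH$, and implied
constants depend only on $\HH$.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

We write $[r]=\{1,\dots,r\}$, $\delta(G)$ for the minimum degree, and $e(X)$ for the number
of edges inside a vertex set $X$. A vertex \emph{misses} each vertex to which it is not
adjacent, including itself. We quote the Erd\H{o}s--Stone theorem.

\begin{lem}[\cite{ES}]\label{es}
Fix integers $r\ge2$, $t\ge1$ and a real number $c>1-\frac1{r-1}$. Every graph of
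sufficiently large order $n$ with at least $cn^2/2$ edges contains $T_{rt,r}$.
\end{lem}

In the next two lemmas, $\HH$ satisfies condition (ii) of Theorem \ref{thm1} and
$h=2\phi+2$. Since $S_{\Delta+1}\cup E_\phi\subseteq S_h$ and
$M_{2\nu}\cup E_\phi\subseteq M_h$, an $\HH$-free graph contains neither
\begin{equation}\label{forb}
S_h+T_{(r-1)h,r-1}\qquad\text{nor}\qquad M_h+T_{(r-1)h,r-1}.
\end{equation}

\begin{lem}\label{greedy}
Let $X_1,\dots,X_r$ be vertex sets in an $\HH$-free graph $G$, and let $i\in[r]$. Suppose
that for each $j\ne i$ we have $|X_j|\ge2h$, and every vertex of $\bigcup_{k\ne j}X_k$
misses at most $\frac{|X_j|}{2rh}$ vertices of $X_j$. Then $e(X_i)\le h^2$.
\end{lem}

\begin{proof}
Suppose that $G[X_i]$ contains $S_h$ or $M_h$, and select the $h$ vertices of this copy.
For each $j\neq i$ in turn, select $h$ vertices of $X_j$ adjacent to all vertices selected
in earlier steps. This is possible because there are fewer than $rh$ earlier vertices, and
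together they miss at most half of $X_j$. We obtain one of the graphs in \eqref{forb}, a
contradiction.

Hence a maximal matching of $G[X_i]$ covers fewer than $h$ vertices, each of degree less
than $h$ in $G[X_i]$. These vertices meet every edge of $G[X_i]$.
\end{proof}

\begin{lem}\label{str}
There is $\varepsilon=\varepsilon(\HH)>0$ such that every $\HH$-free graph $G$ of large
order $n$ with $\delta(G)\ge(p-\varepsilon)n$ has a vertex partition $V_1,\dots,V_r$ with
the following properties for all $i\in[r]$:\\
(a) $e(V_i)\le h^2$;\\
(b) for every vertex $u$, the graph $G_{u,i}$ obtained from $G$ by changing the
neighborhood of $u$ to $V(G)\setminus(V_i\cup\{u\})$ is $\HH$-free.
\end{lem}

\begin{proof}
Set
\[
\eta=\frac1{24r^2h},\qquad t=\frac{2rh^2}{\eta},\qquad \varepsilon=\frac1{rt},\qquad
D=\Big(\frac1r+\varepsilon\Big)n.
\]
By the degree condition, each vertex misses at most $D$ vertices.

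\begin{claim}\label{c1}
There are disjoint independent sets $I_1,\dots,I_r$ covering all but at most $2\eta n$
vertices.
\end{claim}

\begin{proof}
Since $p-\varepsilon>1-\frac1{r-1}$, Lemma \ref{es} gives a copy of $T_{rt,r}$ in $G$, with
classes $B_1,\dots,B_r$ and vertex set $B$. By \eqref{forb}, each vertex $v$ of $G$ has
fewer than $h$ neighbors in some $B_i$. Call one such $i$ the \emph{type} of $v$, and let
$m(v)$ be the number of vertices of $B\setminus B_i$ that $v$ misses. Counting the pairs
$(v,b)\in V(G)\times B$ in which $v$ misses $b$, we get
\[
\sum_{v\in V(G)}\big(t-h+1+m(v)\big)\le rtD=(t+1)n .
\]
Thus $\sum_vm(v)\le hn$, and at most $\eta n$ vertices have $m(v)>\frac t{2rh}$. Discard
them, and let $U_i$ be the set of remaining vertices of type $i$. Lemma \ref{greedy}, with
$X_i=U_i$ and $X_j=B_j$ for $j\ne i$, gives $e(U_i)\le h^2$. Removing one end of each edge
inside $U_i$ leaves the required set $I_i$.
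\end{proof}

An independent set has at most $D$ vertices. Hence, for each $i$,
\[
|I_i|\ge n-2\eta n-(r-1)D=D-2\eta n-\frac nt\ge D-3\eta n\ge\frac D2+\frac n{3r}.
\]
So a vertex with at most $h^2$ neighbors in $I_i$ misses at most
$4\eta n=\frac1{2rh}\cdot\frac n{3r}$ vertices outside $I_i$. This gives the following
fact, which applies in particular to every $v\in I_i$.
\begin{itemize}
\item[$(*)$] If $v$ has at most $h^2$ neighbors in $I_i$, and $X$ is disjoint from $I_i$
with $|X|\ge\frac n{3r}$, then $v$ misses at most $\frac{|X|}{2rh}$ vertices of $X$.
\end{itemize}

\begin{claim}\label{c2}
Every vertex $v$ has at most $h^2$ neighbors in some $I_i$.
\end{claim}

\begin{proof}
Choose $i$ so that $v$ misses as many vertices of $I_i$ as possible. For $j\ne i$, it
misses at most $D/2$ vertices of $I_j$, so $X_j=I_j\cap N(v)$ has at least $\frac n{3r}$
vertices. Put $X_i=I_i\cup\{v\}$. The vertex $v$ misses nothing in $X_j$ for $j\ne i$, and
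$(*)$ applies to all other vertices of these sets. Lemma \ref{greedy} gives
$e(X_i)\le h^2$.
\end{proof}

Place each vertex in a part $V_i$ with $i$ as in Claim \ref{c2}. Then (a) follows from
$(*)$ and Lemma \ref{greedy}, with $X_i=V_i$ and $X_j=I_j$ for $j\ne i$.

For (b), suppose that $G_{u,i}$ contains a copy $H$ of a member of $\HH$. Then $u\in V(H)$.
The neighbors of $u$ in $H$ lie outside $V_i$, and there are fewer than $h$ of them. By
$(*)$, at least half of the vertices of $I_i$ are adjacent in $G$ to all of them. Replacing
$u$ by such a vertex outside $V(H)$ gives a copy of $H$ in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Clearly (iii) implies (i).

Assume (i), and put $k=\lfloor\frac n{2r}\rfloor$. Each of $M_{2k}$ and $S_{k+1}$ fits into
a largest class of $T_{n,r}$, and inserting it creates a member of $\HH$. Hence each of
them contains a member of $\mathcal M(\HH)$. A member $M$ of $\mathcal M(\HH)$ has an edge
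because $\chi(\HH)>r$. By minimality, $M$ consists only of the edges used by the forbidden
graph in Definition \ref{def} and their ends. So it has at most $\phi$ vertices, none of
them isolated, and (ii) follows.

Assume (ii), and put $f(n)=\ex(n,\HH)-e(T_{n,r})\ge0$. Call a large integer $n$
\emph{good} if every graph in $\EX(n,\HH)$ has minimum degree at least $(p-\varepsilon)n$.
If $n$ is good, then $f(n)\le rh^2$ by Lemma \ref{str}(a). If $n$ is not good, delete a
vertex of degree less than $(p-\varepsilon)n$ from an extremal graph. As
$e(T_{n,r})-e(T_{n-1,r})=\lfloor pn\rfloor$, this gives
\begin{equation}\label{drop1}
f(n)\le f(n-1)-\varepsilon n+1.
\end{equation}
Since $f\ge0$, inequality \eqref{drop1} cannot hold for all large $n$, so there are
arbitrarily large good integers. It also fails whenever $n-1$ is large and good, since then
$f(n-1)\le rh^2$. By induction, all large integers are good.

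Now take $G\in\EX(n,\HH)$ with the partition from Lemma \ref{str}, and let $V_i$ be a
largest part. By (a), some $u\in V_i$ has no neighbor in $V_i$. For $j\ne i$, property (b)
and the extremality of $G$ give
\[
n-|V_j|-1=d_{G_{u,j}}(u)\le d_G(u)\le n-|V_i|.
\]
So $V_1,\dots,V_r$ are the classes of a copy of $T_{n,r}$. At most $rh^2$ edges of $G$ lie
outside this copy. Since $e(G)\ge e(T_{n,r})$, at most $rh^2$ edges of the copy are absent
from $G$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec3}

Let $\HH$ be as in Theorem \ref{thm2}. It satisfies condition (ii) of Theorem \ref{thm1},
which does not involve $n$, so Lemma \ref{str} is available at every large order. Fix
$\varepsilon$ as in that lemma.

Every graph $G$ has a nonnegative eigenvector for $\rho(G)$. Moreover,
$\mathbf y^TA(G)\mathbf y\le\rho(G)\mathbf y^T\mathbf y$ for all $\mathbf y$, with equality
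only if $A(G)\mathbf y=\rho(G)\mathbf y$. In particular $2e(G)\le n\rho(G)$, and so
\begin{equation}\label{low}
\spex(n,\HH)\ge\frac{2\,\ex(n,\HH)}n\ge\frac{2e(T_{n,r})}n\ge pn-\frac r{4n}.
\end{equation}

\begin{lem}\label{key}
If $G\in\SPEX(n,\HH)$ and $\delta(G)\ge(p-\varepsilon)n$, then $n\rho(G)<2e(G)+2$.
\end{lem}

\begin{proof}
Take the partition from Lemma \ref{str}. Let $\rho=\rho(G)$, and let $\mathbf x$ be a
nonnegative eigenvector for $\rho$ with largest entry $1$. For a vertex $u$ and $i\in[r]$,
put $s=\sum_{w\notin V_i\cup\{u\}}x_w$. We claim that $s\le\rho x_u$. Otherwise
\[
\mathbf x^TA(G_{u,i})\mathbf x=\rho\,\mathbf x^T\mathbf x+2x_u(s-\rho x_u)
\ge\rho\,\mathbf x^T\mathbf x .
\]
But $\rho(G_{u,i})\le\rho$ by Lemma \ref{str}(b), so $A(G_{u,i})\mathbf x=\rho\mathbf x$.
At the vertex $u$ this reads $s=\rho x_u$, a contradiction.

If $v\in V_i$ has $d^*(v)$ neighbors in its own part, then $\rho x_v\le s+1+d^*(v)$.
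Therefore
\begin{equation}\label{flat}
x_v-x_u\le\frac{1+d^*(v)}\rho\qquad\text{for all vertices }u,v.
\end{equation}
By Lemma \ref{str}(a), we have $d^*(v)\le h^2$ for all $v$, and $d^*(v)=0$ for all but
$O(1)$ vertices. So \eqref{flat} shows that all entries of $\mathbf x$ are $1-O(1/n)$, and
that $|x_u-x_v|\le1/\rho$ for all but $O(n)$ edges $uv$. Each exceptional edge contributes
$O(n^{-2})$ to \eqref{id}. Using $e(G)\le n\rho/2$, then \eqref{low} and $p\ge\frac12$, we
obtain
\[
n\rho-2e(G)=\sum_{uv\in E(G)}\frac{(x_u-x_v)^2}{x_ux_v}
\le\frac{e(G)}{\rho^2}+O\Big(\frac1n\Big)
\le\frac n{2\rho}+O\Big(\frac1n\Big)\le1+O\Big(\frac1n\Big)<2. \qedhere
\]
\end{proof}

It remains to remove the degree condition. As in Section \ref{sec2}, we do this by deleting
a vertex.

\begin{lem}\label{del}
Every graph $G$ of order $n\ge2$, spectral radius $\rho$ and minimum degree $\delta$ has a
vertex $v$ with
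\[
\rho-\rho(G-v)\le\frac{\rho}{n-1+2(\rho-\delta)}.
\]
\end{lem}

\begin{proof}
Let $\mathbf x$ be a nonnegative unit eigenvector for $\rho$, let $a=x_v$ be its smallest
entry, and let $u$ have degree $\delta$. Sum $x_w^2\ge2ax_w-a^2$ over $w\in N(u)$ and
$x_w^2\ge a^2$ over all other $w$. This gives
\[
1\ge2a\rho x_u+(n-2\delta)a^2\ge\big(n+2(\rho-\delta)\big)a^2 .
\]
Restricting $\mathbf x$ to $G-v$ gives $(1-a^2)\rho(G-v)\ge(1-2a^2)\rho$, that is,
$\rho-\rho(G-v)\le\frac{\rho a^2}{1-a^2}$. Since $\rho\ge\delta$, the lemma follows from
these two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $g(n)=\spex(n,\HH)-pn$, so that $g(n)\ge-\frac r{4n}$ by \eqref{low}. This time, call a
large integer $n$ \emph{good} if every graph in $\SPEX(n,\HH)$ has minimum degree at least
$(p-\varepsilon)n$. If $n$ is good, these graphs have at most $pn^2/2+rh^2$ edges by Lemma
\ref{str}(a), and Lemma \ref{key} gives $g(n)=O(1/n)$.

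If $n$ is not good, take $G\in\SPEX(n,\HH)$ with minimum degree $\delta<(p-\varepsilon)n$,
and let $\rho=\rho(G)=pn+g(n)$. Since $1\le\frac1p\le2$, $g(n)\ge-1$ and $\rho\le n$, we
have
\[
n-1+2(\rho-\delta)\ge n+2g(n)+2\varepsilon n-1\ge\frac\rho p+2\varepsilon n-2
\ge\rho\Big(\frac1p+\varepsilon\Big).
\]
By Lemma \ref{del}, $\spex(n,\HH)-\spex(n-1,\HH)\le\frac p{1+p\varepsilon}$. Hence
\begin{equation}\label{drop2}
g(n)\le g(n-1)-\gamma,\qquad\text{where }\gamma=p-\frac p{1+p\varepsilon}>0.
\end{equation}
Since $g$ is bounded below, \eqref{drop2} cannot hold for all large $n$. It also fails
whenever $n-1$ is large and good, since then $g(n-1)-g(n)\le O(1/n)$. As before, all large
integers are good.

Consequently, Lemma \ref{key} applies to every $G\in\SPEX(n,\HH)$. Together with
\eqref{low}, it gives
\[
e(G)\le\ex(n,\HH)\le\frac n2\,\spex(n,\HH)<e(G)+1 .
\]
Thus $e(G)=\ex(n,\HH)=\lfloor\frac n2\spex(n,\HH)\rfloor$, as required.
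\end{proof}

\section{Concluding remarks}\label{sec4}

The other two theorems of \cite{FTZ} apply Theorems \ref{thm1} and \ref{thm2} to
edge-disjoint color-critical graphs. We have not revisited those deductions.

The formula in Theorem \ref{thm2} does not follow from the inclusion alone. For
$H=K_3\cup K_3$ and large $n$, the graph $K_1+T_{n-1,2}$ is the only member of both
$\EX(n,H)$ and $\SPEX(n,H)$ (see \cite{FGKLZ,S74}). Its average degree is
$\frac n2+1+o(1)$, while its spectral radius is $\frac n2+\frac32+o(1)$, so the formula
fails. This suggests a question.

\begin{prob}
Which finite families $\HH$ with $\chi(\HH)\ge3$ satisfy
$\ex(n,\HH)=\lfloor\frac n2\spex(n,\HH)\rfloor$ for all large $n$?
\end{prob}

\end{document}
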